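\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand{\da}{\mathtt{DA}}

\title{A Short Proof of the Likely Inefficiency\\ of Stable Matching Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega, Ziegler, Arribillaga and Zhao proved that, in a large random market, one strongly connected component of the envy digraph of Deferred Acceptance contains almost all students. We derive their theorem from one elementary first-moment inequality. The proof needs no estimate of students' ranks, no coupling, and no analysis of the algorithm. It covers all stable matchings at once, with an exponentially small probability of failure. The same inequality gives their cycle-packing theorem and shows that only $O(n/\log n)$ of the $n$ students lie outside the giant component.
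\end{abstract}

\section{Introduction}

A stable assignment of students to schools can leave gains from trade unrealized. This happens even under student-proposing Deferred Acceptance (DA), whose outcome is the students' favorite stable matching. \citet{OZAZ}, henceforth OZAZ, show that in uniformly random markets these gains are available to almost everyone. With high probability, all but a vanishing share of students belong to one strongly connected component (SCC) of DA's envy digraph, and so lie on trading cycles.

Their proof has four steps. It imports from the literature the fact that a typical student's number of applications tends to infinity. It couples DA to a version with repeated applications, in order to show that a fixed large group of students is unlikely to avoid a fixed large group of schools. It then takes a union bound over groups, and concludes with a topological ordering. Much of the difficulty sits in the imported fact. That is the only step which uses the randomness of priorities, and the theorem is false when all schools share one priority order. This suggests a question: \emph{can the giant component be obtained directly from the definition of stability?}

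We show that it can. We keep the last two steps and replace the first two by a short calculation (Lemma~\ref{lem:main}). Fix a matching, and let $t$ be roughly the expected number of schools at which an applicant would outrank the admitted student. Given the schools' admission cutoffs, students are independent, and each avoids all blocking pairs with probability at most about $1/t$. The expected number of matchings with cutoffs this strict is at most about $t^n$, so the two factors cancel. A student who must also envy none of $b$ specified others contributes $1/(b+1)$ in place of $1/t$. This is a large saving, because the same calculation shows that $t$ is much smaller than $n$.

The resulting proof (Theorem~\ref{thm:scc}) uses a single fact from matching theory, namely that DA is stable. It also gives the second theorem of OZAZ, on simultaneous improvements (Theorem~\ref{thm:packing}). The Appendix, on which the main text does not depend, obtains a convergence rate and treats schools with several seats.

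\section{Related Literature}

\paragraph{Measuring DA's inefficiency.}
\citet{Kesten} shows that DA's welfare loss can be severe, and \citet{DGY} relate improvements over DA to cycles of envy. For the DA matching, Theorems~\ref{thm:scc}, \ref{thm:packing} and~\ref{thm:many} below are due to OZAZ, without the exponential probability bound. The reduction to finding an envy edge between any two large sets, by topological ordering, is also theirs. \citet{Envy} count the students who are unenvied or envy nobody. \citet{OZZ} use a union bound over submarkets whose students desire no outside school to study ranks after efficiency adjustments.

\paragraph{Random matching markets.}
Generating rankings from uniform scores, and writing the probability of stability as an integral, goes back to \citet{Knuth}. \citet{Pittel89,Pittel92} estimates such integrals through sums of uniform variables. Our exclusion of large $t$ is a crude form of his bound on one side's total rank, proved here from scratch. \citet{Pittel17} applies the method to matchings that admit no profitable two-person exchange. Closest in method are \citet{ABZ}, who condition on one side's scores and take a union bound over all matchings to find the rank distribution. Theirs is one of the results that OZAZ import. Our contribution is to put the absence of envy directly into the first-moment calculation. Crude estimates then suffice, and the rank distribution is never needed.

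\section{Model}

There is a set $I$ of $n\ge3$ students and a set $S$ of $n$ schools with one seat each. In the random problem $P_n$, the students' strict preferences and the schools' strict priorities are independent, uniformly random orders.

A \emph{matching} is a bijection $\mu:I\to S$, and $\mu_i$ is the school of student $i$. A pair $(i,s)$ \emph{blocks} $\mu$ if $i$ prefers $s$ to $\mu_i$ and has higher priority at $s$ than the student assigned there. A matching with no blocking pair is \emph{stable}. The outcome $\da(P_n)$ of DA is stable \citep{GS}. Logarithms are natural, and \emph{with high probability} means with probability tending to one as $n\to\infty$.

\begin{definition}
The \emph{envy digraph} $G^\mu$ has node set $I$ and an edge $i\to j$ whenever $i$ prefers $\mu_j$ to $\mu_i$. Its \emph{SCCs} are the maximal sets of students who can all reach one another along directed paths.
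\end{definition}

\subsection{Stability in Terms of Cutoffs}

We generate $P_n$ from independent scores $x_{is}$ and $y_{is}$, for $i\in I$ and $s\in S$, each uniform on $[0,1]$. Student $i$ prefers schools with smaller $x_{is}$, and school $s$ gives priority to students with smaller $y_{is}$. Ties have probability zero.

Given any matching $\mu$, the \emph{cutoff} $c_s$ of school $s$ is the score $y_{js}$ of the student $j$ assigned to it.\footnote{The term is borrowed from \citet{AL}. Here a smaller cutoff is a stricter one.} Thus, for $s\ne\mu_i$,
\begin{equation}\label{eq:block}
(i,s)\text{ blocks }\mu\quad\Longleftrightarrow\quad x_{is}<x_{i\mu_i}\ \text{ and }\ y_{is}<c_s .
\end{equation}

\begin{definition}
The \emph{level} of $\mu$ is the smallest integer $t\ge3$ such that $\sum_{s}c_s\le t$. It lies in $\{3,\dots,n\}$.
\end{definition}

\section{Quantifying Improvable Students}

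Taking $\mu=\da(P_n)$ in the following statement gives Theorem~1 of OZAZ.

\begin{theorem}\label{thm:scc}
For every $\epsilon\in(0,1/2)$ there is $\kappa>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-\kappa n}$. For every stable matching $\mu$ of $P_n$, exactly one SCC of $G^\mu$ has at least $(1-\epsilon)n$ students, and every other SCC has at most $\epsilon n$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:scc}}

We prove one inequality and use it twice: first to exclude stable matchings of high level, and then to find envy between any two large groups at the remaining levels.

\paragraph{Bounding the Probability of No Envy.}
For disjoint, possibly empty sets $A,B\subseteq I$, let $\mathcal E_t(A,B)$ be the event that some stable matching of level $t$ has no envy edge from $A$ to $B$.

\begin{lemma}\label{lem:main}
If $3\le t\le n$, $|A|=a$ and $|B|=b$, then
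\begin{equation}\label{eq:main}
\Pr\big(\mathcal E_t(A,B)\big)\le en\left[\frac{t}{t-2}\big(1-e^{-n/t}\big)\right]^n\left(\frac{t}{b+1}\right)^{a}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a matching $\mu$. Its cutoffs are $n$ independent uniform variables, so by Markov's inequality
\begin{equation}\label{eq:volume}
\Pr\Big(\sum_s c_s\le t\Big)\le e^n\,\mathbb E\Big[e^{-(n/t)\sum_s c_s}\Big]=\Big(\frac{et}{n}\Big)^n\big(1-e^{-n/t}\big)^n .
\end{equation}

Condition on the cutoffs, and suppose that they give level $t$. Whom student $i$ envies, and whether she belongs to a blocking pair, now depend only on her own remaining scores $(x_{is})_{s\in S}$ and $(y_{is})_{s\ne\mu_i}$. These scores are still uniform and independent, both within and across students.

A student $i\in A$ envies nobody in $B$ exactly when $\mu_i$ is her favorite among $b+1$ specified schools. This has probability $1/(b+1)$.

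For a student $i\notin A$, use \eqref{eq:block} and integrate over $x=x_{i\mu_i}$. She belongs to no blocking pair with probability
\begin{equation}\label{eq:student}
\int_0^1\prod_{s\ne\mu_i}(1-xc_s)\,dx\le\frac1{t-2}.
\end{equation}
The inequality is trivial for $t=3$. For $t>3$ the cutoffs sum to more than $t-1$, so $\sum_{s\ne\mu_i}c_s>t-2$ and the integrand is at most $e^{-(t-2)x}$.

Multiply these $n$ conditional bounds by \eqref{eq:volume}, and sum over the $n!\le en\,(n/e)^n$ matchings:
\[
\Pr\big(\mathcal E_t(A,B)\big)\le \frac{en\;t^n\,(1-e^{-n/t})^n}{(t-2)^{n-a}\,(b+1)^{a}} .
\]
Since $(t-2)^a\le t^a$, this implies \eqref{eq:main}.
\end{proof}

\paragraph{Union Bound over Levels and Subsets.}

\begin{corollary}\label{cor:edge}
Fix $\gamma\in(0,1/2)$ and let $m=\lceil\gamma n\rceil$. Outside an event of probability exponentially small in $n$, every stable matching has an envy edge from $A$ to $B$ for all disjoint $A,B\subseteq I$ of size $m$.
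\end{corollary}

\begin{proof}
Let $\delta=\gamma\,10^{-1/\gamma}$.

For $t>\delta n$, apply Lemma~\ref{lem:main} with $A=B=\emptyset$. For large $n$, the bracket in \eqref{eq:main} is at most $\frac{\delta n}{\delta n-2}(1-e^{-1/\delta})\le\rho$ for a constant $\rho<1$. So the probability that some stable matching has level above $\delta n$ is at most $en^2\rho^n$.

For $t\le\delta n$, apply Lemma~\ref{lem:main} with $a=b=m$. The bracket is at most $3$, and the last factor is at most $(\delta/\gamma)^{\gamma n}=10^{-n}$. There are at most $n$ levels and $3^n$ disjoint pairs $(A,B)$, so these events have total probability at most $en^2(9/10)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scc}]
Take $\gamma=\epsilon/3$ and $n$ so large that $2m\le\epsilon n$. Suppose that the conclusion of Corollary~\ref{cor:edge} holds, and let $\mu$ be stable. Order the SCCs of $G^\mu$ topologically and list the students accordingly. Each SCC is then an interval of the list, and edges between different SCCs point forward.

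One of the last $m$ students envies one of the first $m$. This edge points backward, so its endpoints lie in the same SCC. That SCC contains everyone listed between them, hence at least $n-2m\ge(1-\epsilon)n$ students. At most $\epsilon n<(1-\epsilon)n$ students remain for all other SCCs.
\end{proof}

\subsection{Efficient Mechanisms that Dominate DA}

A \emph{cycle packing} is a family of node-disjoint cycles whose uncovered nodes induce an acyclic digraph. The next result contains Theorem~2 of OZAZ.

\begin{theorem}\label{thm:packing}
Fix $\epsilon\in(0,1/2)$. Outside an event of exponentially small probability, the following holds for every stable matching $\mu$. Each cycle packing of $G^\mu$ leaves at most $\epsilon n$ students uncovered, and each Pareto-efficient matching $\nu$ that all students weakly prefer to $\mu$ leaves at most $\epsilon n$ students unimproved.
\end{theorem}

\begin{proof}
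Work on the same event as in the preceding proof. A set of students inducing an acyclic subgraph of $G^\mu$ can be listed so that all its edges point forward. It therefore has fewer than $2m\le\epsilon n$ members, since otherwise its last $m$ members would envy none of its first $m$. The students missed by a cycle packing form such a set. So do the students with $\nu_i=\mu_i$, because trading along a cycle among them would Pareto-improve $\nu$.
\end{proof}

\subsection{Extensions and Scope}

The Appendix contains two further applications.
\begin{enumerate}
\item Rate of Convergence: OZAZ observe in simulations that the share of students on no trading cycle decays roughly like $1/\log n$. Theorem~\ref{thm:rate} proves an upper bound of this order. It agrees in order with the approximation of \citet{Envy} for the share who receive their first choice, and who therefore lie on no cycle.
\item Many-to-One Matching: When schools have $q$ seats, OZAZ need a separate analysis of the number of applications. Here one only recomputes \eqref{eq:volume} and allows a factor $q$ in the probability of no envy (Theorem~\ref{thm:many}).
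\end{enumerate}
We do not treat the correlated preferences that OZAZ also consider.

\section{Conclusion}

The giant component of the envy digraph can be explained without following the applications made in DA. Stability in a balanced random market forces school cutoffs to be strict on average. At such cutoffs, it is far less likely for a student to envy nobody in a large group than to avoid every blocking pair. The gap is wide enough to survive a union bound over all matchings and all pairs of groups.

\begin{thebibliography}{99}

\bibitem[Ashlagi et~al.(2023)]{ABZ}
Ashlagi, I., M.~Braverman, and G.~Zhao (2023), ``Welfare distribution in two-sided random matching markets.'' arXiv:2302.08599.

\bibitem[Azevedo and Leshno(2016)]{AL}
Azevedo, E.~M. and J.~D. Leshno (2016), ``A supply and demand framework for two-sided matching markets.'' \emph{Journal of Political Economy}, 124, 1235--1268.

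\bibitem[Dur et~al.(2019)]{DGY}
Dur, U., A.~A. Gitmez, and \"O.~Y{\i}lmaz (2019), ``School choice under partial fairness.'' \emph{Theoretical Economics}, 14, 1309--1346.

\bibitem[Gale and Shapley(1962)]{GS}
Gale, D. and L.~S. Shapley (1962), ``College admissions and the stability of marriage.'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Kesten(2010)]{Kesten}
Kesten, O. (2010), ``School choice with consent.'' \emph{Quarterly Journal of Economics}, 125, 1297--1348.

\bibitem[Knuth(1976)]{Knuth}
Knuth, D.~E. (1976), \emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}. Les Presses de l'Universit\'e de Montr\'eal.

\bibitem[Ortega et~al.(2024)]{OZAZ}
Ortega, J., G.~Ziegler, R.~P. Arribillaga, and G.~Zhao (2024), ``The large and likely inefficiency of stable matching mechanisms.'' arXiv:2407.19831. Revised version forthcoming in \emph{Theoretical Economics}; theorem numbers refer to the revised version.

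\bibitem[Ortega et~al.(2026a)]{Envy}
Ortega, J., G.~Ziegler, R.~P. Arribillaga, and G.~Zhao (2026a), ``The distribution of envy in matching markets.'' arXiv:2603.23385.

\bibitem[Ortega et~al.(2026b)]{OZZ}
Ortega, J., G.~Zhao, and G.~Ziegler (2026b), ``Efficiency adjustments break the logarithmic rank barrier.'' arXiv:2608.09984.

\bibitem[Pittel(1989)]{Pittel89}
Pittel, B. (1989), ``The average number of stable matchings.'' \emph{SIAM Journal on Discrete Mathematics}, 2, 530--549.

\bibitem[Pittel(1992)]{Pittel92}
Pittel, B. (1992), ``On likely solutions of a stable marriage problem.'' \emph{Annals of Applied Probability}, 2, 358--401.

\bibitem[Pittel(2017)]{Pittel17}
Pittel, B. (2017), ``On random exchange-stable matchings.'' arXiv:1707.01540.

\end{thebibliography}

\appendix
\section{Supplementary Appendix}

\subsection{Rate of Convergence}

\begin{theorem}\label{thm:rate}
With high probability, the envy digraph of every stable matching of $P_n$ has an SCC that misses at most $24n/\log n$ students.
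\end{theorem}

\begin{proof}
Let $n$ be large, $\tau=2n/\log n$ and $m=\lceil12n/\log n\rceil$. We use $t/(t-2)\le1+6/t\le e^{6/t}$ for $t\ge3$.

For $t>\tau$, Lemma~\ref{lem:main} gives
\[
\Pr\big(\mathcal E_t(\emptyset,\emptyset)\big)\le en\cdot n^3\big(1-n^{-1/2}\big)^n\le en^4e^{-\sqrt n}.
\]
Hence, with high probability, every stable matching has level at most $\tau$.

Now let $t\le\tau$, $m\le a\le n-m$ and $b=n-a$. Then $ab\ge mn/2$ and $2et/m\le e/3<1$. By Lemma~\ref{lem:main} and $\binom na\le(en/a)^a$,
\[
\sum_{|A|=a}\Pr\big(\mathcal E_t(A,I\setminus A)\big)
\le en\Big(\frac t{t-2}\Big)^n\Big(\frac{ent}{ab}\Big)^a
\le en\Big(\frac t{t-2}\Big)^n\Big(\frac{2et}{m}\Big)^m .
\]
If $t\ge\sqrt n$, this is at most $en\,e^{6\sqrt n}(e/3)^m$. If $t<\sqrt n$, then $2et/m\le n^{-1/3}$, and it is at most $en\,3^ne^{-4n}$. Both bounds are $o(n^{-2})$, so we may sum over $t$ and $a$. Thus, with high probability, every stable matching has an envy edge from $A$ to $I\setminus A$ whenever both sets have at least $m$ members.

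On this event, list the students as in the proof of Theorem~\ref{thm:scc}. Suppose that the SCC containing position $m$ ends at position $k$. No edge leads from the last $n-k$ students to the first $k$, so $n-k<m$. This SCC therefore has at least $n-2m+2\ge n-24n/\log n$ members.
\end{proof}

\subsection{Extension to Many-to-One Matching}

Suppose that there are $n$ schools with $q$ seats each and $N=qn$ students, where $q$ is fixed. Preferences and priorities are generated as before. A matching assigns $q$ students to every school. A pair $(i,s)$ blocks it if $i$ prefers $s$ to her own school and outranks some student assigned to $s$.

\begin{theorem}\label{thm:many}
Theorems~\ref{thm:scc} and~\ref{thm:packing} hold in this market, with $N$ in place of $n$.
\end{theorem}

\begin{proof}
Let $c_s$ be the largest of the scores $y_{js}$ of the students assigned to $s$, and define levels as before. Conditional on all the scores $y_{i\mu_i}$, students are independent, and \eqref{eq:block} and \eqref{eq:student} are unchanged. For $i\in A$, the students in $B\cup\{i\}$ occupy at least $(b+1)/q$ schools. So $i$ envies nobody in $B$ with probability at most $q/(b+1)$.

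The cutoffs of a fixed matching are independent with density $qu^{q-1}$ on $[0,1]$. Hence, for $\lambda>0$,
\[
\mathbb E\big[e^{-\lambda c_s}\big]=q!\,\lambda^{-q}F(\lambda),\qquad\text{where}\quad F(\lambda)=\int_0^\lambda\frac{v^{q-1}e^{-v}}{(q-1)!}\,dv<1 .
\]
Markov's inequality with $\lambda=N/t$ replaces the right side of \eqref{eq:volume} by $(q!)^n(et/N)^NF(N/t)^n$. There are $N!/(q!)^n$ matchings, so the proof of Lemma~\ref{lem:main} gives
\[
\Pr\big(\mathcal E_t(A,B)\big)\le eN\left[\Big(\frac t{t-2}\Big)^qF(N/t)\right]^n\Big(\frac{qt}{b+1}\Big)^a .
\]

Take $m=\lceil\gamma N\rceil$ and $\delta=\gamma\,10^{-1/\gamma}$. For $t>\delta n$ we have $F(N/t)\le F(q/\delta)<1$, so for large $n$ the bracket is at most a constant below one. The choice $A=B=\emptyset$ excludes these levels, except with exponentially small probability. For $t\le\delta n$ and $a=b=m$, the bound is at most $eN\,3^N10^{-N}$, and there are at most $n3^N$ choices of $(t,A,B)$. This proves Corollary~\ref{cor:edge} with $N$ in place of $n$. The deterministic arguments for Theorems~\ref{thm:scc} and~\ref{thm:packing} then apply without change.
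\end{proof}

\end{document}
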